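\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\allowdisplaybreaks
\begin{document}

\title{Smooth planar sets with discrepancy $N^{\varepsilon}$\\ under all rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ points be given in the torus $\mathbb{T}^{2}$. By a theorem of J. Beck and H. Montgomery, every convex body has a translated, rotated and dilated copy with discrepancy at least $c\,N^{1/4}$, and the same is true of every set with smooth boundary. This polynomial growth is usually attributed to the rotations. The known counterexamples for congruent copies, where no dilation is allowed, gain only a power of $\log N$.

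We prove that rotations and translations alone force no fixed power of $N$. For every $\varepsilon>0$ we construct a compact set $\Omega$, bounded by finitely many disjoint circles, such that for every $N$ some distribution $\mathfrak{D}_{N}$ of $N$ points satisfies
\[
\sup_{\sigma\in SO(2),\ t\in\mathbb{T}^{2}}\big|\operatorname{card}\big(\mathfrak{D}_{N}\cap(\sigma(\Omega)+t)\big)-N|\Omega|\big|\leq c\ N^{\varepsilon}\ .
\]
The exponent also drops for some convex bodies. A square admits $L^{2}$-discrepancy $\mathcal{O}(N^{2/9})$ under rigid motions, and $2/9$ is optimal among lattices. A convex polygon admits a power saving for infinitely many $N$ exactly when it is centrally symmetric and inscribed in a circle. In dimension $d\equiv1\pmod 4$, $d>1$, there is a power saving for the translates of a ball.
\end{abstract}

\section{Introduction}

A \emph{distribution} is a finite sequence $\mathfrak{D}_{N}=\{t_{j}\}_{j=1}^{N}$ in the torus $\mathbb{T}^{d}=\mathbb{R}^{d}/\mathbb{Z}^{d}$, $d\geq2$. We test it on measurable sets $E\subset\mathbb{R}^{d}$ of diameter less than one, which we identify with their images in $\mathbb{T}^{d}$. The \emph{discrepancy} of $E$ is
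\[
D(E):=\operatorname{card}(\mathfrak{D}_{N}\cap E)-N|E|\ ,
\]
where $|E|$ is the volume of $E$. The theory of irregularities of distribution asks how small $D$ can be on a whole family of sets; see \cite{BC,mont}. We write $c,c_{1},\ldots$ for positive constants, not always the same, which may depend on the sets under consideration but not on $N$.

For rectangles with sides parallel to the axes, K. Roth \cite{Roth} and H. Davenport \cite{Dav} showed that the least mean square discrepancy has order $\log N$. W. Schmidt \cite{Schmidt} found that discs force a power of $N$. J. Beck \cite{Beck} and H. Montgomery \cite[Chapter 6]{mont} then proved that, for every convex body $E$ and every distribution,
\begin{equation}
\int_{0}^{1}\int_{SO(d)}\int_{\mathbb{T}^{d}}|D(\lambda\sigma(E)+t)|^{2}\ dt\,d\sigma\,d\lambda\geq c\ N^{(d-1)/d}\ . \label{bm}
\end{equation}
The exponent is sharp. Convexity is not essential: the lower bound extends to sets with smooth boundary, and it has versions for sets with fractal boundary (see \cite{BCT2}).

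The rotations in (\ref{bm}) are what raises the discrepancy of a square from a logarithm to a power. The dilations seem to play a technical role. We are interested in what is left of (\ref{bm}) without them, so we put $D_{E}(\sigma,t):=D(\sigma(E)+t)$ and
\[
\Delta_{2}(E,N):=\inf_{\mathfrak{D}_{N}}\Vert D_{E}\Vert_{L^{2}(SO(d)\times\mathbb{T}^{d})}\ ,\qquad
\Delta_{\infty}(E,N):=\inf_{\mathfrak{D}_{N}}\ \sup_{\sigma,t}|D_{E}(\sigma,t)|\ .
\]
Let $\chi_{E}$ be the characteristic function of $E$, and let $w_{E}(\rho)$ be the mean of $|\widehat{\chi_{E}}(\xi)|^{2}$ over the sphere $|\xi|=\rho$. The Parseval identity gives
\begin{equation}
\Vert D_{E}\Vert_{L^{2}}^{2}=\sum_{0\neq m\in\mathbb{Z}^{d}}w_{E}(|m|)\ |S(m)|^{2}\ ,\qquad S(m):=\sum_{j=1}^{N}e^{2\pi im\cdot t_{j}}\ . \label{parseval}
\end{equation}
If $w_{E}$ has no deep minima, then the classical argument of Cassels and Montgomery \cite{mont} needs no dilations.

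\begin{proposition}
\label{cm}Let $\alpha>0$. If $w_{E}(\rho)\geq c\,\rho^{-\alpha}$ for $\rho\geq\rho_{0}$, then $\Delta_{2}(E,N)^{2}\geq c_{1}N^{2-\alpha/d}$.
\end{proposition}

\begin{proof}
Since the Fej\'{e}r kernel is non-negative, the sum of $|S(m)|^{2}$ over $\max_{i}|m_{i}|<X$ is at least $NX^{d}$ for every positive integer $X$. The terms with $|m|\leq\rho_{0}$ contribute at most $c_{0}N^{2}$. If $X=\lceil((c_{0}+1)N)^{1/d}\rceil$, the other terms contribute at least $N^{2}$, and we apply (\ref{parseval}).
\end{proof}

We shall see that the minima of $w_{E}$ can be deep enough to make the exponent as small as we please.

\section{Discrepancy without dilations}

For a planar disc, Montgomery \cite[Chapter 6]{mont} showed that two radii, $r$ and $2r$, can replace the integral over $\lambda$. His proof extends to $d\not\equiv1\pmod 4$; see \cite{BGGM}. For caps of a single radius on the sphere see \cite{BMS}.

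Counterexamples have come from the cubic grid $N^{-1/d}\mathbb{Z}^{d}$. L. Parnovski and A. Sobolev \cite{PS} proved that its mean discrepancy for a ball falls below the expected order, along a sequence of scales, exactly when $d\equiv1\pmod 4$. L. Parnovski and N. Sidorova \cite{PSi} treated annuli. The closest result to ours is due to G. Travaglini and M. R. Tupputi \cite{TT}. Let $\mathfrak{P}$ be the family of centrally symmetric convex polygons whose vertices lie on a circle. They proved that a convex polygon $P$ satisfies
\begin{equation}
w_{P}(\rho)\geq c\ \rho^{-3}\ \text{ for all large }\rho\quad\Longleftrightarrow\quad P\notin\mathfrak{P}\ . \label{tt}
\end{equation}
For $P\in\mathfrak{P}$ they showed that the square grid beats $N^{1/4}$ by a power of $\log N$ infinitely often, but that its $L^{2}$-discrepancy is always at least $c_{\varepsilon}N^{1/4-\varepsilon}$. The grid obeys a similar lower bound for balls \cite{PS}. These results leave open whether the exponent in (\ref{bm}) survives without dilations.

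Suppose that we place the points on $M$ equally spaced parallel lines in $\mathbb{T}^{2}$, with $M$ much smaller than $N^{1/2}$. Grids of this shape are used for problems without rotations (see \cite{BT}). The error made in replacing the lines by points is at most $c\,M$. The error made in replacing area by length on the lines involves $\widehat{\chi_{E}}$ only on the circles of radii $M,2M,3M,\ldots$, whatever the rotation. We therefore look for a set whose Fourier transform is very small on an arithmetic progression of circles.

The disc $B$ with centre $z$ and radius $r$ has $\widehat{\chi_{B}}(\xi)=e^{-2\pi iz\cdot\xi}\,r|\xi|^{-1}J_{1}(2\pi r|\xi|)$. In Hankel's expansion of $J_{1}(2\pi x)$ \cite[\S7.21]{Watson}, the trigonometric factors are constant on the positive integers $x$. Hence there are absolute constants $\alpha_{j}$ such that, for every $k$,
\begin{equation}
\widehat{\chi_{B}}(\xi)=e^{-2\pi iz\cdot\xi}\sum_{j=0}^{k-1}\alpha_{j}\,r^{1/2-j}\,|\xi|^{-3/2-j}+\mathcal{O}\big(|\xi|^{-3/2-k}\big)\qquad\text{if }r|\xi|\in\mathbb{N}\ . \label{hankel}
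\end{equation}
It is easy to cancel these terms in a signed sum of concentric discs. The difficulty is that the sum has to be a characteristic function. With one centre the signs must then alternate, and already $\sum\pm r^{1/2}$ is positive. We shall interlace circles with several centres.

A \emph{configuration} is a non-empty finite family $\mathcal{C}$ of pairwise disjoint circles in $\mathbb{R}^{2}$; they may be nested. A circle $\gamma\in\mathcal{C}$ has centre $z_{\gamma}$, radius $r_{\gamma}$ and sign $s(\gamma):=(-1)^{\nu}$, where $\nu$ is the number of other circles of $\mathcal{C}$ which surround it. Let $B_{\gamma}$ be the disc bounded by $\gamma$, taken closed if $s(\gamma)=1$ and open otherwise. The circles surrounding a given point are nested, so that
\begin{equation}
\chi_{\Omega(\mathcal{C})}:=\sum_{\gamma\in\mathcal{C}}s(\gamma)\,\chi_{B_{\gamma}} \label{signed}
\end{equation}
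is the characteristic function of a compact set $\Omega(\mathcal{C})$ of positive area, whose boundary is the union of the circles.

\begin{definition}
The \emph{moments} of $\mathcal{C}$ at a point $z$ are
\[
q_{j}(z):=\sum_{\gamma\,:\,z_{\gamma}=z}s(\gamma)\,r_{\gamma}^{1/2-j}\ ,\qquad j=0,1,2,\ldots
\]
The configuration is \emph{$k$-balanced} if $q_{0}(z)=\cdots=q_{k-1}(z)=0$ for every $z$.
\end{definition}

\section{Statements of the results}

Our main result is the following.

\begin{theorem}
\label{main}For every $\varepsilon>0$ there is a compact set $\Omega\subset\mathbb{R}^{2}$ of positive area and diameter less than one, bounded by finitely many disjoint circles, such that
\[
\Delta_{\infty}(\Omega,N)\leq c\ N^{\varepsilon}\qquad\text{for every }N\geq1\ .
\]
\end{theorem}

The set does not depend on $N$, its boundary is analytic with non-vanishing curvature, and the bound holds for every rotation and every translation. The theorem is contained in a quantitative statement.

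\begin{proposition}
\label{precise}For every $k\geq1$ there is a $k$-balanced configuration $\mathcal{C}$ with rational radii such that $\Omega=\Omega(\mathcal{C})$ has diameter less than one. For any such $\Omega$ and every $N\geq2$,
\[
\Delta_{2}(\Omega,N)\leq c\ N^{1/(2k+4)}\ ,\qquad\Delta_{\infty}(\Omega,N)\leq c\ N^{1/(2k+4)}\log^{1/2}N\ .
\]
Moreover, if $M$ is a common denominator of the radii, then the grid $M^{-1}\mathbb{Z}\times M^{-k-1}\mathbb{Z}$, which has $N=M^{k+2}$ points in $\mathbb{T}^{2}$, satisfies $\sup|D_{\Omega}|\leq c\,N^{1/(k+2)}$.
\end{proposition}

In the sense of Baire category, most sets force no power of $N$ at all.

\begin{corollary}
\label{baire}Let $\mathcal{X}$ be the complete metric space of measurable subsets of an open disc of diameter $1/2$, with distance $|E\bigtriangleup F|$. The sets $E$ such that, for every $\varepsilon>0$, $\Delta_{2}(E,N)<N^{\varepsilon}$ for infinitely many $N$, form a residual subset of $\mathcal{X}$.
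\end{corollary}

The sets in Theorem \ref{main} are far from convex. However, the same distributions turn the logarithmic gains in \cite{TT,PS} into powers of $N$. The \emph{widths} of a polygon in $\mathfrak{P}$ are the distances between its opposite sides.

\begin{theorem}
\label{polygons}Let $P$ be a convex polygon of diameter less than one.
\begin{itemize}
\item[(i)] If $P\notin\mathfrak{P}$, then $\Delta_{2}(P,N)\geq c\,N^{1/4}$ for every $N$.
\item[(ii)] If $P\in\mathfrak{P}$ has $2n$ sides, then $\Delta_{2}(P,N)\leq c\,N^{n/(4n+1)}$ for infinitely many $N$.
\item[(iii)] If $P\in\mathfrak{P}$ has commensurable widths, in particular if $P$ is a regular $2n$-gon, then $\Delta_{2}(P,N)\leq c\,N^{2/9}$ for every $N$.
\end{itemize}
\end{theorem}

Part (i) follows at once from (\ref{tt}) and Proposition \ref{cm}; the new parts are (ii) and (iii).

\begin{theorem}
\label{balls}Let $d\equiv1\pmod 4$, $d>1$, and let $B\subset\mathbb{R}^{d}$ be a ball of any radius $r<1/2$. Then, for every $N\geq2$,
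\[
\Delta_{\infty}(B,N)\leq c\ N^{\frac{d-1}{2d}-\frac{1}{d(d^{2}+2d-2)}}\ \log^{1/2}N\ .
\]
\end{theorem}

The next result shows that no lattice improves the exponent $2/9$.

\begin{proposition}
\label{sharp}Let $Q$ be a square of diameter less than one and let $\varepsilon>0$. If $\mathfrak{D}_{N}$ is a subgroup of $\mathbb{T}^{2}$ of order $N$, then $\Vert D_{Q}\Vert_{L^{2}}\geq c_{\varepsilon}N^{2/9-\varepsilon}$. For arbitrary distributions, $\Delta_{2}(Q,N)\geq c\,N^{1/8}$.
\end{proposition}

The configurations in Proposition \ref{precise} are provided by three lemmas.

\begin{lemma}
\label{seven}There is a $1$-balanced configuration of seven circles with integer radii.
\end{lemma}

\begin{lemma}
\label{step}Let $k\geq1$. If there is a $k$-balanced configuration, then there is a $(k+1)$-balanced one.
\end{lemma}

\begin{lemma}
\label{rational}If there is a $k$-balanced configuration, then there is one with rational radii.
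\end{lemma}

\section{Notation and preliminary arguments}

We write $\Vert x\Vert$ for the distance from $x\in\mathbb{R}$ to $\mathbb{Z}$, and $a\approx b$ if $c\,a\leq b\leq c_{1}a$.

Let $\mathcal{C}$ be a configuration. If $A$ is a point, or a connected set, which meets no circle of $\mathcal{C}$, we put $s(A):=(-1)^{\nu}$, where $\nu$ is the number of circles surrounding $A$. Thus $s$ equals $s(\gamma)$ just outside a circle $\gamma$ and $-s(\gamma)$ just inside it. Sufficiently small changes of centres and radii keep the circles disjoint and preserve their signs. For a given $k$ we write
\[
v(r):=\big(r^{1/2-j}\big)_{j=0}^{k}\ ,\qquad q(z):=\big(q_{j}(z)\big)_{j=0}^{k}=\sum_{z_{\gamma}=z}s(\gamma)\,v(r_{\gamma})\ .
\]
We shall use two operations.

\medskip
\noindent\emph{Inserting an annulus.} Suppose that $A=\{x:a\leq|x-z|\leq b\}$, $0<a<b$, meets no circle, and add its two boundary circles to $\mathcal{C}$. An old circle is surrounded by both of them or by neither, so it keeps its sign. The outer circle receives the sign $s(A)$ and the inner one the sign $-s(A)$. Hence
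\begin{equation}
q(z)\ \text{ is replaced by }\ q(z)+s(A)\big(v(b)-v(a)\big)\ , \label{insert}
\end{equation}
and the moments at all other points are unchanged. The function $s$ changes sign in the interior of $A$ and is unchanged off $A$.

\medskip
\noindent\emph{Adjusting radii.} By the Vandermonde determinant, the vectors $(r^{1/2-j})_{j=0}^{k-1}$ belonging to at most $k$ distinct radii are linearly independent. Therefore every centre of a $k$-balanced configuration carries at least $k+1$ circles. For the same reason, $v^{\prime}(r_{0}),\ldots,v^{\prime}(r_{k})$ is a basis of $\mathbb{R}^{k+1}$ whenever the $r_{i}$ are distinct. So, by the inverse function theorem, if we fix $k+1$ circles with centre $z$, then every sufficiently small change $y$ of $q(z)$ can be produced by changing their radii by $\mathcal{O}(|y|)$.

\medskip
Our distributions are obtained by jittered sampling, as in Beck's upper bounds (see \cite{BC}), carried out on a family of parallel hyperplanes.

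\begin{lemma}
\label{planes}Let $\chi_{E}$ be a finite sum $\sum\pm\chi_{C_{i}}$, where the $C_{i}\subset\mathbb{R}^{d}$ are convex and have diameter less than one. Let $0\neq m\in\mathbb{Z}^{d}$, $M:=\max_{i}|m_{i}|$, $N\geq\max(M,2)$ and $V:=M^{1/(d-1)}N^{(d-2)/(d-1)}$. Then
\begin{equation}
\Delta_{2}(E,N)^{2}\leq2N^{2}\sum_{j=1}^{\infty}w_{E}(j|m|)+c\,V\ . \label{L2}
\end{equation}
If the $C_{i}$ are open or closed balls, then also
\begin{equation}
\Delta_{\infty}(E,N)\leq2N\sum_{j=1}^{\infty}\ \sup_{|\xi|=j|m|}|\widehat{\chi_{E}}(\xi)|+c\,(V\log N)^{1/2}\ . \label{Linf}
\end{equation}
The constants do not depend on $m$. For $d=2$ we have $V=M$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large and that $m=(M,m^{\prime})$. For $1\leq i\leq M$ define
\[
\phi_{i}:[0,1)^{d-1}\rightarrow\mathbb{T}^{d}\ ,\qquad\phi_{i}(y):=\Big(\frac{i-m^{\prime}\cdot y}{M},\,y\Big)\ ,
\]
and let $\mu$ be the average of the $M$ images of Lebesgue measure. The Fourier coefficients of $\mu$ are $1$ on $\mathbb{Z}m$ and $0$ elsewhere. Hence $t\mapsto\mu(\sigma(E)+t)-|E|$ has the Fourier series
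\begin{equation}
\sum_{j\neq0}\widehat{\chi_{\sigma(E)}}(jm)\ e^{-2\pi ij\,m\cdot t}\ . \label{series}
\end{equation}

Let $L:=\lfloor(N/M)^{1/(d-1)}\rfloor$ and cut $[0,1)^{d-1}$ into cubes of side $1/L$. Their images under the $\phi_{i}$ are $ML^{d-1}$ cells of equal $\mu$-measure. Choose independently one uniform point in each cell, and $N-ML^{d-1}\leq c\,ML^{d-2}$ further points with law $\mu$. For a convex set $C$ of diameter less than one, the variable
\[
Z(C):=\operatorname{card}(\mathfrak{D}_{N}\cap C)-N\mu(C)
\]
has mean zero. Each $\phi_{i}^{-1}(C)$ is a union of a bounded number of convex sets, so at most $c\,L^{d-2}$ cubes meet both this set and its complement. Thus at most $c\,ML^{d-2}\leq c\,V$ of the independent variables $\chi_{C}(t_{j})$ are non-constant. It follows, using Hoeffding's inequality for the last estimate, that
\begin{equation}
|Z(C)|\leq c\,V\ ,\qquad\mathbb{E}\,Z(C)^{2}\leq c\,V\ ,\qquad\mathbb{P}(|Z(C)|>x)\leq2e^{-c_{1}x^{2}/V}\ . \label{Z}
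\end{equation}
The first estimate holds for every choice of the points. The second one, (\ref{series}) and the Parseval identity bound $\mathbb{E}\Vert D_{E}\Vert_{L^{2}}^{2}$ by the right-hand side of (\ref{L2}).

Now let the $C_{i}$ be balls, with largest radius $r<1/2$. There are at most $c\,N^{2d+2}$ closed balls in $\mathbb{T}^{d}$ with radius less than $1/2$ and with centre coordinates and radius in $N^{-2}\mathbb{Z}$. By (\ref{Z}) we can choose the points so that $|Z|\leq c\,(V\log N)^{1/2}$ on all of them. Every ball of radius at most $r$ lies between two concentric balls of this family, the smaller possibly empty, whose radii differ by $\mathcal{O}(N^{-2})$. Any hyperplane meets the shell between them in a set of $(d-1)$-dimensional measure $\mathcal{O}(N^{-1})$, so the shell has $\mu$-measure $\mathcal{O}(N^{-1})$. Hence $|Z|\leq c\,(V\log N)^{1/2}$ on every ball of radius at most $r$. Finally, $\mu(\sigma(E)+t)$ is continuous in $t$ and (\ref{series}) converges absolutely, so the series represents the function at every point. This gives (\ref{Linf}).
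\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{seven}]
Take the circles with centre $z_{1}=(0,0)$ and radii $3^{2},45^{2},48^{2}$, and the circles with centre $z_{2}=(90.5,0)$ and radii $9^{2},10^{2},46^{2},47^{2}$. The differences $48^{2}-47^{2}=95$, $46^{2}-45^{2}=91$ and $45^{2}-10^{2}$ exceed $|z_{1}-z_{2}|$. Hence the circles of radii
\[
48^{2},\quad47^{2},\quad46^{2},\quad45^{2},\quad10^{2},\quad9^{2}
\]
are disjoint and nested, with signs $+,-,+,-,+,-$. The disc of radius $3^{2}$ about $z_{1}$ lies in the annulus $81<|x-z_{2}|<100$. Its boundary is surrounded by five circles and has sign $-$. Therefore
\[
q_{0}(z_{1})=48-45-3=0\ ,\qquad q_{0}(z_{2})=-47+46+10-9=0\ .
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Let $\mathcal{C}$ be $k$-balanced and suppose that $q_{k}(z)\neq0$. It is enough to produce a $k$-balanced configuration with one centre fewer of this kind. A very small annulus about $z$ can change $q_{k}(z)$ by any amount while hardly affecting the lower moments, but the sign of the change is dictated by $s(z)$. The first two steps allow us to choose this sign.

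After a small translation of all the circles with centre $z$, we may assume that $z$ lies on no circle. Take $z$ as the origin. Fix circles $\gamma_{0},\ldots,\gamma_{k}$ with centre $0$, radii $r_{i}$ and signs $s_{i}$. Let $\eta>0$ be so small that the disc $|x|\leq3\eta$ and the collars $\big||x|-r_{i}\big|\leq3\eta$ are pairwise disjoint and meet no circles other than the $\gamma_{i}$.

\medskip
\noindent\emph{Step 1: an auxiliary centre with vanishing moments.} Put $a_{i}^{\pm}:=r_{i}\pm2\eta$ and define $\lambda_{0},\ldots,\lambda_{k}$ by
\[
\sum_{i=0}^{k}s_{i}\lambda_{i}\,v^{\prime}(a_{i}^{+})=\sum_{i=0}^{k}s_{i}\,v^{\prime}(a_{i}^{-})\ .
\]
Since the $v^{\prime}(r_{i})$ form a basis, $\lambda_{i}\rightarrow1$ as $\eta\rightarrow0$. We fix $\eta$ so that all the $\lambda_{i}$ are positive. By the implicit function theorem, for small $\tau$ the system
\begin{equation}
\sum_{i=0}^{k}s_{i}\big(v(a_{i}^{+}+\tau_{i})-v(a_{i}^{+})\big)=\sum_{i=0}^{k}s_{i}\big(v(a_{i}^{-}+\tau)-v(a_{i}^{-})\big) \label{system}
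\end{equation}
has a solution $\tau_{i}=\lambda_{i}\tau+\mathcal{O}(\tau^{2})$. Fix $\tau$ so that $\tau$ and all the $\tau_{i}$ lie in $(0,\eta/2)$. Choose a point $z^{\prime}$ which is not a centre, with $0<|z^{\prime}|<\eta/2$, and consider
\[
A_{i}^{+}:=\{a_{i}^{+}\leq|x-z^{\prime}|\leq a_{i}^{+}+\tau_{i}\}\ ,\qquad A_{i}^{-}:=\{a_{i}^{-}\leq|x-z^{\prime}|\leq a_{i}^{-}+\tau\}\ .
\]
On $A_{i}^{\pm}$ we have $\eta<\pm(|x|-r_{i})<3\eta$. So these annuli are disjoint, they meet no circle, and $s(A_{i}^{\pm})=\pm s_{i}$. We insert all of them. Now $z^{\prime}$ carries $4k+4$ circles, and $q(z^{\prime})=0$ by (\ref{insert}) and (\ref{system}).

\medskip
\noindent\emph{Step 2: the sign at the origin.} Let $\kappa:=q_{k}(0)$. If $s(0)$ is the sign of $\kappa$, we do nothing. Otherwise we insert, for small $\delta>0$, the annulus
\[
|z^{\prime}|-\delta\leq|x-z^{\prime}|\leq|z^{\prime}|+\delta\ .
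\]
It lies in the disc $|x|\leq3\eta$ and has the origin in its interior, so $s(0)$ changes sign. Since $z^{\prime}$ is fixed, we now have $q(z^{\prime})=\mathcal{O}(\delta)$. If $\delta$ is small enough, we restore $q(z^{\prime})=0$ by adjusting the radii of $k+1$ circles from Step 1. In both cases $s(0)=\operatorname{sgn}\kappa$.

\medskip
\noindent\emph{Step 3: the last moment.} Since $k\geq1$, for every $b>0$ there is $a\in(0,b)$ with
\[
a^{1/2-k}-b^{1/2-k}=|\kappa|\ .
\]
For small $b$ the disc $|x|\leq b$ meets no circle, and we insert the annulus $a\leq|x|\leq b$. By (\ref{insert}), $q_{k}(0)$ becomes $0$. For $0\leq j<k$ we obtain
\[
|q_{j}(0)|=\Big|\frac{1}{2}-j\Big|\int_{a}^{b}r^{-1/2-j}\,dr\leq b^{k-j}\Big(k-\frac{1}{2}\Big)\int_{a}^{b}r^{-1/2-k}\,dr=b^{k-j}|\kappa|\ .
\]
Thus $q(0)\rightarrow0$ as $b\rightarrow0$. If $b$ is small enough, we get $q(0)=0$ by adjusting $r_{0},\ldots,r_{k}$.

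\medskip
The only new centre is $z^{\prime}$, where $q$ vanishes, and the moments at the other old centres have not changed. After finitely many repetitions the configuration is $(k+1)$-balanced.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rational}]
We treat one centre $z$ at a time, leaving the circles with other centres fixed. We describe a circle with centre $z$ by the parameter $u=r^{-1/2}$, so that $q_{j}(z)=\sum s(\gamma)\,u_{\gamma}^{2j-1}$.

We use the classical Prouhet--Thue--Morse signs. For $n\geq0$ define $e_{l}=\pm1$ by
\[
\prod_{i=0}^{n-1}\big(X^{2^{i}}-1\big)=\sum_{l=0}^{2^{n}-1}e_{l}X^{l}\ .
\]
For $h>0$ the sum $\sum_{l}e_{l}f(a+lh)$ is an $n$-fold difference of $f$. It equals $2^{n(n-1)/2}h^{n}$ times an average of $f^{(n)}(a+\cdot\,)$ over $[0,(2^{n}-1)h]$, with respect to a probability measure independent of $a$ and $f$. A \emph{block of order} $n$ is a family of circles with centre $z$, parameters $a+lh$ and signs $e_{l}$, where $a$ and $h$ are positive rationals. We need $k$ blocks.
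\begin{itemize}
\item For $1\leq j<k$, let $\mathcal{B}_{j}$ have order $2j-2$. Adding a number $x$ to all its parameters leaves $q_{1},\ldots,q_{j-1}$ unchanged and adds $\beta_{j}x$ to $q_{j}$, where $\beta_{j}$ is a non-zero rational.
\item Let $\mathcal{B}_{0}$ have order $2k-2$. It contributes $0$ to $q_{1},\ldots,q_{k-1}$. It contributes a non-zero rational $\beta_{0}$ to $q_{0}$, because each derivative of $1/u$ has constant sign. Dividing all its parameters by $1+x$ adds $\beta_{0}x$ to $q_{0}$ and leaves $q_{1},\ldots,q_{k-1}$ unchanged.
\end{itemize}

Choose the blocks so that their circles are distinct and so large that they surround the whole configuration. In that region $s=1$. For each of these circles insert an annulus of width $\delta$ which has it as outer boundary if its prescribed sign is $+$, and as inner boundary otherwise. The moments at $z$ change by $\mathcal{O}(\delta)$. For small $\delta$ we restore them by adjusting the radii of $k+1$ old circles with centre $z$. We now have a $k$-balanced configuration containing the blocks, and we fix it.

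Replace the parameter of each circle with centre $z$ which is not in a block by a rational number within distance $\omega$. Then $q_{0}(z),\ldots,q_{k-1}(z)$ are rational and of size $\mathcal{O}(\omega)$. Shift the parameters of $\mathcal{B}_{1},\ldots,\mathcal{B}_{k-1}$, in this order, so as to annihilate $q_{1},\ldots,q_{k-1}$. Then rescale $\mathcal{B}_{0}$ so as to annihilate $q_{0}$. No step disturbs the moments already annihilated, and at each step the required $x$ is rational and $\mathcal{O}(\omega)$. For small $\omega$ the circles remain disjoint and keep their signs. All the radii $u^{-2}$ at $z$ are now rational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{precise} and Theorem \ref{main}]
Lemmas \ref{seven}, \ref{step} and \ref{rational} give a $k$-balanced configuration with rational radii. A dilation by $\lambda$ multiplies the $j$th moments by $\lambda^{1/2-j}$, so a small rational $\lambda$ makes the diameter less than one and keeps the other properties.

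Let $n_{0}$ be a common denominator of the radii. We insert (\ref{hankel}) in (\ref{signed}) and group the circles according to their centres. If $|\xi|\in n_{0}\mathbb{N}$, then
\begin{align}
\widehat{\chi_{\Omega}}(\xi) & =\sum_{z}e^{-2\pi iz\cdot\xi}\sum_{j=0}^{k-1}\alpha_{j}\,q_{j}(z)\,|\xi|^{-3/2-j}+\mathcal{O}\big(|\xi|^{-3/2-k}\big)\nonumber\\
& =\mathcal{O}\big(|\xi|^{-3/2-k}\big)\ , \label{decay}
\end{align}
uniformly in the direction of $\xi$. For large $N$ choose $M\in n_{0}\mathbb{N}$ with $M\approx N^{1/(k+2)}$, and apply Lemma \ref{planes} with $m=(M,0)$. We obtain
\begin{align*}
\Delta_{2}(\Omega,N)^{2} & \leq c\,N^{2}M^{-3-2k}+c\,M\leq c_{1}\,N^{1/(k+2)}\ ,\\
\Delta_{\infty}(\Omega,N) & \leq c\,NM^{-3/2-k}+c\,(M\log N)^{1/2}\leq c_{1}\,N^{1/(2k+4)}\log^{1/2}N\ .
\end{align*}
The grid in the statement has exactly one point in each of the cells used in the proof of Lemma \ref{planes}. By (\ref{series}), (\ref{decay}) and the first estimate in (\ref{Z}), it satisfies $|D_{\Omega}|\leq c\,NM^{-3/2-k}+c\,M\leq c_{1}M$. Theorem \ref{main} follows on taking $k$ large.
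\end{proof}

\begin{proof}[Proof of Corollary \ref{baire}]
For a fixed distribution, $\Vert D_{E}-D_{F}\Vert_{L^{2}}\leq N|E\bigtriangleup F|^{1/2}$. Hence
\[
\mathcal{U}_{k}:=\{E\in\mathcal{X}:\Delta_{2}(E,N)<N^{1/k}\text{ for some }N\geq k\}
\]
is open. Let $\Omega$ be the set given by Proposition \ref{precise} for this $k$. By the Vitali covering theorem, every bounded open set can be filled, up to an arbitrarily small area, by finitely many disjoint sets $\lambda\Omega+x$ with $\lambda$ rational. The characteristic function of their union is a signed sum of discs and satisfies (\ref{decay}) with a new $n_{0}$. So the previous proof applies to the union, and $\mathcal{U}_{k}$ is dense. Every set in $\bigcap_{k}\mathcal{U}_{k}$ has the required property.
\end{proof}

We now pass to convex bodies. For the square at integer frequencies, the estimate (\ref{wP}) below is due to L. Brandolini, L. Colzani and G. Travaglini \cite{BCT}.

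\begin{proof}[Proof of Theorem \ref{polygons}]
It remains to prove (ii) and (iii). Let $P\in\mathfrak{P}$ be centred at the origin. For $1\leq h\leq n$, let the $h$th pair of opposite sides have length $\ell_{h}$, unit direction $\tau_{h}$, unit normal $\nu_{h}$ and width $\mathcal{L}_{h}$. The midpoints of these sides are $\pm\mathcal{L}_{h}\nu_{h}/2$. As in \cite[Section 4]{TT}, the divergence theorem gives, for $|\Theta|=1$,
\[
\widehat{\chi_{P}}(\rho\Theta)=\frac{1}{\pi^{2}\rho^{2}}\sum_{h=1}^{n}\frac{\Theta\cdot\nu_{h}}{\Theta\cdot\tau_{h}}\ \sin(\pi\rho\ell_{h}\Theta\cdot\tau_{h})\ \sin(\pi\rho\mathcal{L}_{h}\Theta\cdot\nu_{h})\ .
\]
Since $|\sin(\pi\rho\mathcal{L}_{h}\cos\theta)|\leq c\,\Vert\rho\mathcal{L}_{h}\Vert+c\min(1,\rho\theta^{2})$, for $\rho\geq1$ we have
\begin{align}
w_{P}(\rho) & \leq\frac{c}{\rho^{4}}\sum_{h=1}^{n}\int_{0}^{\pi/2}\min(\rho^{2},\theta^{-2})\Big(\Vert\rho\mathcal{L}_{h}\Vert^{2}+\min(1,\rho^{2}\theta^{4})\Big)\,d\theta\nonumber\\
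& \leq\frac{c_{1}}{\rho^{3}}\Big(\sum_{h=1}^{n}\Vert\rho\mathcal{L}_{h}\Vert^{2}+\rho^{-1/2}\Big)\ . \label{wP}
\end{align}
Suppose that $m\in\mathbb{Z}^{2}$ has length $R\in[1,N]$ and that $\Vert R\mathcal{L}_{h}\Vert\leq\delta$ for every $h$. Then $\Vert jR\mathcal{L}_{h}\Vert^{2}\leq j\delta$, so (\ref{L2}) and (\ref{wP}) give
\begin{equation}
\Delta_{2}(P,N)^{2}\leq c\,N^{2}R^{-3}\big(\delta+R^{-1/2}\big)+c\,R\ . \label{poly}
\end{equation}

By Dirichlet's theorem there are infinitely many integers $R$ for which $\delta=R^{-1/n}$ is admissible. Take $m=(R,0)$ and $N=\lfloor R^{2+1/(2n)}\rfloor$. Since $n\geq2$, the right-hand side of (\ref{poly}) is at most $c\,R\leq c_{1}N^{2n/(4n+1)}$. This proves (ii).

If the widths are commensurable, then for every large $N$ there is a real $R_{0}\approx N^{4/9}$ such that all the $R_{0}\mathcal{L}_{h}$ are integers. Put $m_{1}=\lfloor R_{0}\rfloor$ and $m_{2}=\lfloor(R_{0}^{2}-m_{1}^{2})^{1/2}\rfloor$. Then $0\leq R_{0}^{2}-|m|^{2}\leq c\,R_{0}^{1/2}$, so that $|R-R_{0}|\leq c\,R^{-1/2}$. Now (\ref{poly}), with $\delta=c\,R^{-1/2}$, gives $\Delta_{2}(P,N)^{2}\leq c\,N^{4/9}$.
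\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
We have $|\widehat{\chi_{B}}(\xi)|=(r/|\xi|)^{d/2}|J_{d/2}(2\pi r|\xi|)|$. For $d\equiv1\pmod 4$, $J_{d/2}(x)=\pm(2/\pi x)^{1/2}\sin x+\mathcal{O}(x^{-3/2})$. Hence
\[
|\widehat{\chi_{B}}(\xi)|\leq c\,|\xi|^{-(d+1)/2}\Big(\big\Vert2r|\xi|\big\Vert+|\xi|^{-1}\Big)\qquad(|\xi|\geq1)\ .
\]
For large $N$ choose $R\approx N^{d/(d^{2}+2d-2)}$ with $2rR\in\mathbb{N}$. By the four-square theorem there is $m\in\mathbb{Z}^{d}$ with $|m|^{2}=\lfloor R^{2}\rfloor$. Then $\big\Vert2rj|m|\big\Vert\leq j/R$ for every $j\geq1$. Since $d\geq5$, the series $\sum j^{-(d-1)/2}$ converges, and (\ref{Linf}) gives
\[
\Delta_{\infty}(B,N)\leq c\,NR^{-(d+3)/2}+c\,\big(R^{1/(d-1)}N^{(d-2)/(d-1)}\log N\big)^{1/2}\ .
\]
In both terms the exponent of $N$ is
\[
\frac{d^{2}+d-4}{2(d^{2}+2d-2)}=\frac{d-1}{2d}-\frac{1}{d(d^{2}+2d-2)}\ .
\]
\end{proof}

The last proof uses the fact that the lengths of lattice vectors cannot all lie near an arithmetic progression. This idea comes from \cite{PS}; here we need it uniformly over all lattices.

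\begin{proof}[Proof of Proposition \ref{sharp}]
Let $Q$ have side $\ell$. We first show that
\begin{equation}
w_{Q}(\rho)\geq c\,\rho^{-3}\big(\Vert\ell\rho\Vert^{2}+\rho^{-1/2}\big)\qquad(\rho\geq1)\ . \label{wQ}
\end{equation}
With $R:=\ell\rho$ we have
\[
w_{Q}(\rho)\geq\frac{c}{\rho^{4}}\int_{0}^{\pi/4}\Vert R\cos\theta\Vert^{2}\ \frac{\sin^{2}(\pi R\sin\theta)}{\sin^{2}\theta}\ d\theta\ .
\]
The integral is positive and continuous in $R$, so we may assume that $R$ is large. If $\Vert R\Vert\geq1/R$, then $\Vert R\cos\theta\Vert\geq\Vert R\Vert/2$ for $\theta\leq1/(2R)$, and this range contributes at least $c\,\rho^{-3}\Vert R\Vert^{2}$. If $\Vert R\Vert\leq1/20$, consider $R^{-1/2}/2\leq\theta\leq R^{-1/2}$. There $1/9\leq R(1-\cos\theta)\leq1/2$, hence $\Vert R\cos\theta\Vert\geq1/20$, and the mean of $\sin^{2}(\pi R\sin\theta)$ tends to $1/2$ as $R\rightarrow\infty$. This range contributes at least $c\,\rho^{-7/2}$. The two estimates prove (\ref{wQ}), and Proposition \ref{cm} with $\alpha=7/2$ gives $\Delta_{2}(Q,N)\geq c\,N^{1/8}$.

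Now let $\mathfrak{D}_{N}$ be a subgroup. Then $S(m)=N$ on a sublattice $\Lambda\subset\mathbb{Z}^{2}$ of index $N$. Let $U\geq1$ be the length of a shortest non-zero vector of $\Lambda$. By (\ref{parseval}) and (\ref{wQ}),
\begin{equation}
\Vert D_{Q}\Vert_{L^{2}}^{2}\geq c\,N^{2}U^{-7/2}\ . \label{first}
\end{equation}
Put $h:=N/U$ and $A:=\lceil h/U\rceil$. Minkowski's theorem gives $h\geq U/2$, so that $h\leq AU\leq3h$. Rotate the coordinates so that $(U,0)\in\Lambda$. For every positive integer $H$ there is $y\in[0,1)$ such that $\Lambda$ contains all the points $((y+i)U,Hh)$, $i\in\mathbb{Z}$. Let $\varphi(x):=(1+x^{2})^{1/2}$, and for integers $0\leq a<A$ let
\[
f_{a}(x):=\ell Hh\ \varphi\Big(\frac{(y+a+Ax)U}{Hh}\Big)\ .
\]
For integer $x$, this is $\ell$ times the length of the point with index $i=a+Ax$.

Fix a large even integer $n$; then $\varphi^{(n)}(0)\neq0$. For $0\leq x\leq n$ the argument of $\varphi$ lies in $[0,3(n+1)/H]$. So, for large $H$, we have $|f_{a}^{(n)}(x)|\approx hH^{1-n}$, with constants depending only on $n$ and $\ell$. Take $H=\lceil Kh^{1/(n-1)}\rceil$, where $K=K(n,\ell)$ is large. By the mean value theorem,
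\[
c\leq\Big|\sum_{x=0}^{n}(-1)^{x}\binom{n}{x}f_{a}(x)\Big|\leq\frac{1}{2}\ .
\]
Therefore $\Vert f_{a}(x)\Vert\geq2^{-n}c$ for some integer $0\leq x\leq n$. As $a$ varies we obtain $A$ distinct points $m\in\Lambda$ with $|m|\leq c\,Hh$ and $\big\Vert\ell|m|\big\Vert\geq c_{1}$. By (\ref{parseval}) and (\ref{wQ}),
\[
\Vert D_{Q}\Vert_{L^{2}}^{2}\geq c\,N^{2}A\,(Hh)^{-3}\geq c\,UH^{-3}\geq c_{1}\,UN^{-3/(n-1)}\ .
\]
We use this estimate if $U\geq N^{4/9}$, and (\ref{first}) otherwise. Since $n$ is arbitrarily large, the proposition follows.
\end{proof}

Finitely many rational dilations do not restore the lower bound. If $\lambda_{1},\ldots,\lambda_{p}\in(0,1]$ are rational and $M$ is a common denominator of all the $\lambda_{i}r_{\gamma}$, then the distribution in the proof of Theorem \ref{main} serves all the sets $\lambda_{i}\Omega$ at once. In particular, Montgomery's theorem on two radii does not extend from the disc to smooth sets.

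We have not determined the exact order of $\Delta_{2}$ for the sets $\Omega$, nor for the square, where the exponent lies between $1/8$ and $2/9$. We do not know whether the discrepancy of a smooth planar set under rigid motions can stay bounded. Lemma \ref{seven} exploits the concavity of $r^{1/2}$, which lets a small hole outweigh the annulus containing it. In dimension $d\geq3$ this function is replaced by $r^{(d-1)/2}$, and the construction does not carry over.

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, Irregularities of distribution. I, \emph{Acta Math.} \textbf{159} (1987), 1--49.

\bibitem{BC} J. Beck and W. W. L. Chen, \emph{Irregularities of Distribution}, Cambridge University Press, 1987.

\bibitem{BMS} D. Bilyk, M. Mastrianni and S. Steinerberger, Single radius spherical cap discrepancy via gegenbadly approximable numbers, \emph{Adv. Math.} \textbf{452} (2024), 109812.

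\bibitem{BCT} L. Brandolini, L. Colzani and G. Travaglini, Average decay of Fourier transforms and integer points in polyhedra, \emph{Ark. Mat.} \textbf{35} (1997), 253--275.

\bibitem{BCT2} L. Brandolini, L. Colzani and G. Travaglini, Irregularities of distribution for bounded sets and half-spaces, \emph{Mathematika} \textbf{69} (2023); arXiv:2209.11435.

\bibitem{BGGM} L. Brandolini, B. Gariboldi, G. Gigante and A. Monguzzi, On a discrete approach to lower bounds in discrepancy theory, arXiv:2312.10668.

\bibitem{BT} L. Brandolini and G. Travaglini, Irregularities of distribution and geometry of planar convex sets, \emph{Adv. Math.} \textbf{396} (2022); arXiv:2104.12017.

\bibitem{Dav} H. Davenport, Note on irregularities of distribution, \emph{Mathematika} \textbf{3} (1956), 131--135.

\bibitem{mont} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., 1994.

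\bibitem{PSi} L. Parnovski and N. Sidorova, Critical dimensions for counting lattice points in Euclidean annuli, \emph{Math. Model. Nat. Phenom.} \textbf{5} (2010), 293--316.

\bibitem{PS} L. Parnovski and A. V. Sobolev, On the Bethe--Sommerfeld conjecture for the polyharmonic operator, \emph{Duke Math. J.} \textbf{107} (2001), 209--238.

\bibitem{Roth} K. F. Roth, On irregularities of distribution, \emph{Mathematika} \textbf{1} (1954), 73--79.

\bibitem{Schmidt} W. M. Schmidt, Irregularities of distribution. IV, \emph{Invent. Math.} \textbf{7} (1969), 55--82.

\bibitem{TT} G. Travaglini and M. R. Tupputi, A characterization theorem for the $L^{2}$-discrepancy of integer points in dilated polygons, \emph{J. Fourier Anal. Appl.} \textbf{22} (2016), 675--693; arXiv:1504.03251.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

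\end{thebibliography}

\end{document}
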